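\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{BPS Black Holes as Limits of M-branes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a four-dimensional form of the conjecture that the BPS solutions of lower-dimensional supergravities originate from the $1/2$-BPS solutions of D=11 supergravity. Every causal multi-centre BPS black hole solution of D=4 N=8 supergravity is a limit of causal solutions, with the same moduli, mass and charges, in which each centre is a single $1/2$-BPS brane. If the equilibrium equations are non-degenerate, three branes per black hole suffice; two never do. For non-degenerate solutions of the STU model with integral monopole charges, we show that the approximating solutions can be chosen smooth, horizonless and stably causal in D=11. In particular, every BMPV black hole is a limit of five-centre solitons.
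\end{abstract}

\section{Introduction}

Much of what is known about supersymmetric black holes comes from building them out of branes. Papadopoulos \cite{pap} conjectured that this is always possible: every BPS solution of a $D<11$ supergravity should follow from the D=11 solutions that preserve $1/2$ of the supersymmetry, by superposition, reduction and duality. His evidence was a derivation of the basic dyonic p-branes, ending with dyons in D=4. Single-centre BPS black holes in D=4 are by now understood in terms of generating solutions and U-duality \cite{gen}.

There are many more BPS solutions in D=4 than these. Black holes with mutually non-local charges form rotating bound states \cite{denef}. These embed in N=8 supergravity through its quaternionic N=2 truncation \cite{fgk}, and Bossard \cite{bossard} has shown that the $1/8$-BPS black hole composites with point-like sources all arise in this way. The intersection rules of \cite{pap} combine mutually local branes, so they do not give the rotating composites.

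Bound states whose centres are all $1/2$-BPS were introduced in \cite{bw,bgl,balas}; see \cite{themelia} for a recent development of the idea. In the scaling solutions \cite{bww,dm}, a cluster of such centres collapses to a black hole. Necessary conditions for scaling are given in \cite{dp}, and many examples are known, including smooth ones with small angular momentum \cite{heid,avila}. The main obstacle to a general result has been causality. It requires an inequality to hold at every point of space, and this is usually checked numerically \cite{bww} or through a conjectural criterion \cite{avila}. The closest analytic result that we know is that of Bianchi, Morales, Pieri and Zinnato \cite{bmpz}, who proved positivity of the quartic invariant for a particular equilateral three-centre family. These works start from chosen branes and find the black hole that results. The conjecture asks for the converse, starting from an arbitrary solution, and to our knowledge this has not been proved.

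We shall prove it in the following sense. It is easy to write the charge of a black hole as a sum of $1/2$-BPS charges. We show that the constituents can be pulled apart, inside any given multi-black hole solution, through exact solutions that keep the moduli and charges fixed and possess a global time function. We shall (i) establish a rule for superposing three mutually non-local branes, (ii) use it to derive all causal BPS black hole composites of N=8 supergravity from branes, with no genericity assumption (Theorem 1), and (iii) refine the construction to obtain smooth D=11 solutions (Theorem 2). We work in classical supergravity. Charges are real numbers, except for the Kaluza--Klein (KK) monopole charges in Theorem 2.

\section{0-brane combinatorics}

Let $\cJ$ be the Jordan algebra of hermitian $3\times3$ quaternionic matrices, or its diagonal subalgebra in the case of the STU model. We write $k^\#$ for the adjugate of $k\in\cJ$ and $(k,l)={\rm Re\,tr}\,kl$. A charge is a vector $X=(V,K,L,M)$ with $V,M\in\R$ and $K,L\in\cJ$. In the standard reduction from D=11 these are the KK monopole, fivebrane, membrane and momentum charges. The duality group $G$, which is $Spin^*(12)\subset E_{7(7)}$ or $SL(2,\R)^3$, preserves
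\begin{align}
\la X,X'\ra&=VM'-MV'+\tfrac12(K,L')-\tfrac12(L,K')\,,\nonumber\\
I(X)&=V\det L-2M\det K+(K^\#,L^\#)-\big(MV+\tfrac12(K,L)\big)^2 .\label{inv}
\end{align}
The vectors $e(k)=(1,k,-k^\#,\frac12\det k)$ span the space of charges, and $\la e(k),e(k')\ra=\frac12\det(k'-k)$. Set $\hat G=\R_+\times G$. We shall use the following standard facts \cite{fgk,orbits}.

(i) $G$ contains the translations $T_c$, defined by $T_ce(k)=e(k+c)$. It permutes the complex lines through the vectors $e(z)$, where $z$ ranges over the tube domain ${\rm Im}\,z>0$.

(ii) The $\hat G$-orbit $\cC$ of $e(0)$ contains $\pm e(k)$ and $(0,0,0,\pm1)$. Its elements are $1/2$-BPS charges, U-dual to a membrane wrapped on $T^2$ or a fivebrane wrapped on $T^5$. We call them \emph{branes}.

(iii) The charges of BPS black holes form the $\hat G$-orbit $\cO$ of $X_*=(0,\one,0,-\frac38)$. This is a connected component of $\{I>0\}$. It contains $(V,0,L,0)$ for $V>0$, $L>0$, and $VL+K^\#>0$ throughout $\cO$.

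For any brane $\rho$ we have
\begin{equation}
I(X+s\rho)=I(X)+s\,\ell_\rho(X)-s^2\la\rho,X\ra^2 ,\label{quad}
\end{equation}
which defines the cubic $\ell_\rho$. It is enough to check this for $\rho=(0,0,0,1)$. For $X\in\cO$ define
\[
\cK(X)=\{\rho\in\cC:\ \la\rho,X\ra=0,\ \ell_\rho(X)>0\}\,.
\]
Clearly $\cK(gX)=g\cK(X)$ for $g\in\hat G$.

\begin{lemma}\label{alg}
Let $X\in\cO$. (a) If $\la\rho,Y\ra=0$ for all $\rho\in\cK(X)$, then $Y\in\R X$. (b) $\la e(z),X\ra\ne0$ whenever ${\rm Im}\,z>0$.
\end{lemma}

\begin{proof}
Suppose that $\rho\in\cC$ and $\la\rho,X\ra=0$. In a frame with $\rho=(0,0,0,1)$ we have $V=0$, so $K^\#>0$ and $\ell_\rho(X)=-2\det K\neq0$. Hence one of $\pm\rho$ lies in $\cK(X)$.

Now take $X=X_*$. Then $2\la e(k),X_*\ra=q(k)-\frac34$, where $q(k)={\rm tr}\,k^\#$ is a Lorentzian quadratic form. In (a), the polynomial $\la e(k),Y\ra$ vanishes on the hyperboloid $q=\frac34$, so it is divisible by $q-\frac34$. Its cubic part is a multiple of $\det k$, and $q$ does not divide $\det$, as $k={\rm diag}(2,2,-1)$ shows. The quotient is therefore constant and $Y\in\R X_*$. In (b), let $z=a+ib$ with $b>0$, so that $b$ is timelike. If $q(z)$ is real, then $a$ is orthogonal to $b$ and $q(z)=q(a)-q(b)<0$.
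\end{proof}

The BPS solutions are determined by a harmonic function on $\R^3$,
\[
H=h+\sum_{A=1}^n\frac{\Gamma_A}{r_A}\,,\qquad r_A=|x-x_A|\,.
\]
The metric is \cite{denef,fgk}
\[
ds^2=-I(H)^{-1/2}(dt+\omega)^2+I(H)^{1/2}dx\cdot dx\,,\qquad \star d\omega=\la H,dH\ra\,,
\]
and the scalars and field strengths are algebraic in $H$, $dH$ and $\omega$. The constant $h$ fixes the moduli, and $h$ and $\Gamma=\sum\Gamma_A$ together fix the mass. We take either $h\in\cO$, which gives asymptotic flatness in D=4, or $h=(0,0,\one,m)$ with $V(\Gamma)=1$, which gives asymptotic flatness in D=5. In both cases $I(H)\geq c/|x|$ at large $|x|$ for some $c>0$.

Write $E_A=H-\Gamma_A/r_A$. The centres must obey the equilibrium equations
\begin{equation}
F_A\equiv\la\Gamma_A,E_A(x_A)\ra=0\,.\label{eq}
\end{equation}
Identically, $\sum F_A=\la\Gamma,h\ra$. We call a solution \emph{non-degenerate} if the derivative of $(F_1,\dots,F_n)$ with respect to the positions has the maximal rank $n-1$. When (\ref{eq}) holds, $\omega=\omega_0+df$, where \cite{denef,bw}
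\begin{equation}
\omega_0=\sum_{A<B}\la\Gamma_A,\Gamma_B\ra\,\omega_{AB}\,,\qquad
\omega_{AB}=\frac{2\,(x-x_A)\times(x-x_B)}{R\,r_Ar_B\,(r_A+r_B+R)}\label{om}
\end{equation}
and $R=|x_A-x_B|$. Indeed, the curl of $\omega_{AB}$ is $(r_A^{-1}-R^{-1})\nabla r_B^{-1}-(A\leftrightarrow B)$. The cross product has length at most $R\min(r_A,r_B)$, so
\begin{equation}
|\omega_{AB}|\le\max(r_A,r_B)^{-2}\le4/R^2 .\label{omb}
\end{equation}
At distances $r\gg R$ in the direction $\hat x$, we have $\omega_{AB}=n_{AB}\times\hat x/r^2+O(R/r^3)$, where $n_{AB}=(x_B-x_A)/R$.

We call a solution of (\ref{eq}) \emph{regular} if the following hold.
\begin{enumerate}
\item Each centre is either a black hole, $\Gamma_A\in\cO$, or a brane, $\Gamma_A\in\cC$, at which $r_AI(H)$ has a positive limit. By (\ref{quad}) this limit is $\ell_{\Gamma_A}(E_A(x_A))$.
\item Away from the centres $H\in\cO$, and for some $f\in C^\infty_c(\R^3)$
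\begin{equation}
|\omega|^2<I(H)\,.\label{causal}
\end{equation}
\end{enumerate}
Inequality (\ref{causal}) says that $t$ is a time function, so the spacetime is stably causal. Nothing is gained by allowing $f$ to be an arbitrary smooth function off the black holes. To see this, note that $|\omega_0|^2<I/4$ near each black hole and near infinity. On such a neighbourhood, the distance $d$ from its boundary in the metric $I\,dx\cdot dx$ tends to infinity at the end. One can then truncate $f$ at $\pm\max(C-d/3,0)$, with $C$ large, and mollify, since (\ref{causal}) is convex in $df$.

We write $H_\nu\to H$ if $H_\nu$ and $\omega_\nu$ converge with all derivatives on compact sets that avoid the centres of $H$. All the supergravity fields then converge there. Two rules will control regularity. The first concerns parallel branes in a background.

\begin{lemma}\label{local}
Near $x=0$ let $H_\nu=E_\nu+u_\nu\rho_\nu$, where $E_\nu\to E$ in $C^1$, $\rho_\nu\to\rho$ in $\cC$, and $\ell_\rho(E(0))>0$. Let $u_\nu=\sum_js_j/|x-y_j|$ with $s_j>0$, $y_j\to0$ and $\la\rho_\nu,E_\nu(y_j)\ra=0$ for each $j$. Then there are $c,C>0$ and a ball about $0$ on which, for large $\nu$,
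\[
I(H_\nu)\geq I(E_\nu)+c\,u_\nu-C\Big(\sum_js_j\Big)^2 .
\]
\end{lemma}

\begin{proof}
Use (\ref{quad}) and the bound $|\la\rho_\nu,E_\nu(x)\ra|\le C'|x-y_j|$, which holds for every $j$.
\end{proof}

In particular, if the $s_j$ are fixed and $\omega_\nu$ is uniformly bounded near $0$, then (\ref{causal}) holds on a fixed smaller ball, and the branes satisfy condition 1.

The second rule concerns three mutually non-local branes. Let
\begin{equation}
\rho_1=(0,0,0,-\tfrac12)\,,\qquad\rho_2=e(\tfrac12\one)\,,\qquad\rho_3=-e(-\tfrac12\one)\,.\label{rho}
\end{equation}
Then $\rho_1+\rho_2+\rho_3=X_*$ and $\la\rho_1,\rho_2\ra=\la\rho_2,\rho_3\ra=\la\rho_3,\rho_1\ra=\frac12$. Substitution in (\ref{inv}) gives
\begin{equation}
4I\Big(\sum_k s_k\rho_k\Big)=2s_1s_2s_3(s_1+s_2+s_3)-s_1^2s_2^2-s_2^2s_3^2-s_3^2s_1^2\,.\label{heron}
\end{equation}

\begin{lemma}\label{tri}
Place the branes (\ref{rho}) at the vertices of an equilateral triangle of unit side, and let $H=\sum\rho_k/r_k$. Then (\ref{eq}) holds, $|\omega_0|^2<I(H)$ away from the vertices, and $r_kI(H)$ has a positive limit at each vertex.
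\end{lemma}

The use of Ptolemy's inequality to prove $I>0$ is as in \cite{bmpz}. The bound on $\omega_0$ is what we need in addition.

\begin{proof}
Equations (\ref{eq}) are immediate. Put $y_k=x-x_k$. By (\ref{heron}) and (\ref{om}), $4(r_1r_2r_3)^2I=\Delta$ and $2r_1r_2r_3\,\omega_0=w$, where
\[
\Delta=2\sum_{i<j}r_ir_j-\sum_kr_k^2\,,\qquad w=\sum_{\rm cyclic}c_k\,y_i\times y_j\,,\qquad c_k=\frac{2r_k}{1+r_i+r_j}\,.
\]
By symmetry assume $r\equiv r_1\le r_2\le r_3$. Put $u=r_2+r_3-2r\in[0,2]$ and $S=1+r_2+r_3=1+u+2r$. Ptolemy's inequality gives $r_3-r_2\le r$, so
\[
\Delta=3r^2+2ru-(r_3-r_2)^2\geq r(3r+u)\,.
\]
This proves the statement about the vertices, where $u\to2$.

Adding $r_3\le r_1+r_2$, $r_3\le r_1+1$ and $r_3\le r_2+1$ gives $c_2\le c_3\le\frac43$. Also $c_1=2r/S$ and $c_k-c_1=(2+c_k)(r_k-r)/S$. The vector $\sum_{\rm cyclic}y_i\times y_j$ is constant, of length $\sqrt3/2$, and $|y_1\times y_k|\le r$. Hence
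\[
|w|\le\frac{\sqrt3}{2}\,c_1+r(c_2-c_1)+r(c_3-c_1)\le\frac rS\Big(\sqrt3+\frac{10}{3}u\Big).
\]
Finally, $S^2>(1+u)^2$ and $S^2\geq8r(1+u)$, so
\[
\Big(3+\frac ur\Big)S^2>3+14u+11u^2\geq3+12u+12u^2\geq\Big(\sqrt3+\frac{10}3u\Big)^2
\]
for $0\le u\le2$. Therefore $|w|^2<r(3r+u)\le\Delta$.
\end{proof}

\section{Dyons from M-branes}

We can now derive the multi-centre dyonic black holes from branes.

\begin{theorem}\label{main}
Let $H$ be a regular solution with $h\in\cO$ whose centres are $n$ black holes. There are regular solutions $H_\nu\to H$, with the same $h$, all of whose centres are branes. The branes form $n$ clusters that shrink to the points $x_A$, and the total charge of the $A$-th cluster is exactly $\Gamma_A$. If $H$ is non-degenerate, three branes in each cluster suffice. Two branes in a cluster never suffice.
\end{theorem}

The last statement is immediate. Since $I$ and $dI$ vanish on $\cC$, (\ref{quad}) gives $I(\rho+\rho')=-\la\rho,\rho'\ra^2\le0$. So $\Gamma_A$ is not even a limit of sums of two branes. For the rest, we shall first show that any solution of (\ref{eq}) built from small triangles is regular, and then solve (\ref{eq}). With the next section in mind, we allow $H$ to contain branes and to have either type of asymptotics.

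\begin{lemma}\label{glue}
Let $H$ be regular. Let $H_\nu$ solve (\ref{eq}), with the same $h$ and the same total charge, and suppose that it is obtained from $H$ as follows.
\begin{enumerate}
\item[(a)] Each black hole, $\Gamma_A=g_AX_*$ with $g_A\in\hat G$, is replaced by three branes whose charges tend to $g_A\rho_k$. They are at the points $x_A^\nu+\lambda_\nu y^\nu_{Ak}$, where $x^\nu_A\to x_A$, $\lambda_\nu\to0$, and the $y^\nu_{Ak}$ tend to the vertices of a unit equilateral triangle.
\item[(b)] Each brane keeps its charge, and its position tends to the original one.
\item[(c)] Finitely many branes $s_j\sigma_j$ may be added at fixed, distinct points $y_j$ other than the centres. Here $s_j\to0^+$, and $\sigma_j$ tends to an element of $\cK(H(y_j))$.
\end{enumerate}
Then $H_\nu\to H$, and $H_\nu$ is regular for large $\nu$.
\end{lemma}

\begin{proof}
We use the same $f$ as for $H$. At a distance $r\gg\lambda_\nu$ from a triangle, its three internal terms in (\ref{om}) sum to
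\begin{equation}
\Big(\sum_{i<j}\kappa_{ij}n_{ij}\Big)\times\frac{\hat x}{r^2}+O(\lambda_\nu/r^3)=o(r^{-2})\,,\label{neck}
\end{equation}
where $\kappa_{ij}$ are the pairings of its branes. This is because the bracket vanishes for the limiting equilateral triangle. The remaining terms of (\ref{om}) converge, and so $H_\nu\to H$.

Suppose that (\ref{causal}) fails at a point $p_\nu$ for infinitely many $\nu$. Pass to a subsequence along which $p_\nu$ converges or tends to infinity. There are the following cases.

(i) The limit is a point that is neither a centre nor one of the $y_j$. This contradicts (\ref{causal}) for $H$.

(ii) $|p_\nu|\to\infty$. Both $H_\nu-H$ and $\omega_\nu$ are $O(|x|^{-2})$, uniformly in $\nu$. Hence $I(H_\nu)-|\omega_\nu|^2\geq c/|x|-O(|x|^{-2})>0$.

(iii) The limit is a brane of $H$. There $\omega_\nu$ is bounded by (\ref{omb}), and Lemma \ref{local} applies.

(iv) The limit is $y_j$. Lemma \ref{local} gives $I(H_\nu(p_\nu))\geq I(H(y_j))-o(1)$. By (\ref{omb}), the terms of $\omega_\nu$ that involve this brane are $O(s_j)$, so $\omega_\nu(p_\nu)\to\omega(y_j)$. This again contradicts (\ref{causal}) for $H$.

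(v) The limit is a black hole $x_A$, and $r=|p_\nu-x^\nu_A|$ satisfies $r/\lambda_\nu\to\infty$. Then $rH_\nu(p_\nu)\to\Gamma_A$, so $r^4I\to I(\Gamma_A)>0$. On the other hand $r^2\omega_\nu\to0$ by (\ref{omb}) and (\ref{neck}).

(vi) The limit is $x_A$, and $y=(p_\nu-x_A^\nu)/\lambda_\nu$ converges. As functions of $y$, $\lambda_\nu H_\nu$ and $\lambda_\nu^2\omega_\nu$ tend to the image under $g_A$ of the solution in Lemma \ref{tri}. That lemma gives a contradiction unless $y$ tends to a vertex. In that case Lemma \ref{local} applies to the rescaled solution.

Thus (\ref{causal}) holds for large $\nu$. The uses of Lemma \ref{local} also give condition 1. Finally, $I(H_\nu)>0$ on the connected complement of the centres, so $H_\nu$ cannot leave the component $\cO$.
\end{proof}

We turn to the equilibrium equations. Consider a triangle with charges $\sigma_k$ close to $g_A\rho_k$, positions $x_A+\lambda y_k$, and side lengths $\lambda d_{ij}$. Let $E$ be the part of the harmonic function that does not come from this triangle. Its three equations are
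\begin{equation}
\sum_{j\neq k}\frac{\kappa_{kj}}{\lambda d_{kj}}+\la\sigma_k,E(x_A+\lambda y_k)\ra=0\,.\label{vert}
\end{equation}
Replace them by $\lambda$ times the first two, together with the sum of all three. The new equations are smooth at $\lambda=0$. There the first two read $\kappa_{12}/d_{12}=\kappa_{23}/d_{23}=\kappa_{31}/d_{31}$. With $d_{12}=1$, they determine $d_{23}$ and $d_{31}$ with an invertible Jacobian. The sum becomes $F_A=0$, which does not involve the $d_{ij}$.

If $H$ is non-degenerate, take $\sigma_k=g_A\rho_k$. One of the equations $F_A=0$ is redundant, because $\la\Gamma,h\ra=0$. The implicit function theorem solves all the others, for small $\lambda$, in terms of the side lengths and the $x_A$. The resulting solution is itself non-degenerate, and it is regular by Lemma \ref{glue}. This proves Theorem \ref{main} in the non-degenerate case.

Degenerate solutions are common; any solution with $n\geq2$ mutually local black holes is an example. For these, moving the clusters need not restore equilibrium. We shall instead detach a few light branes from one black hole. Moving a charge $s\sigma$ from $x_1$ to $y$ changes $(F_2,\dots,F_n)$ by $s\,v(y,\sigma)$, where
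\[
v_A(y,\sigma)=\la\Gamma_A,\sigma\ra\Big(\frac1{|y-x_A|}-\frac1{|x_1-x_A|}\Big).
\]
Regularity demands $s>0$ and $\sigma\in\cK(H(y))$, so we need these vectors to span positively.

\begin{lemma}\label{span}
Suppose that $E_1(x_1)\notin\R\Gamma_1$, and let $B$ be any small punctured ball about $x_1$. The vectors $v(y,\sigma)$, with $y\in B$ and $\sigma\in\cK(H(y))$, generate $\R^{n-1}$ as a convex cone.
\end{lemma}

\begin{proof}
Otherwise there is a vector $c\neq0$ with $\la Y(y),\sigma\ra\geq0$ for all such $y$ and $\sigma$, where
\[
Y(y)=\sum_{A\geq2}c_A\Gamma_A\Big(\frac1{|y-x_A|}-\frac1{|x_1-x_A|}\Big).
\]
Put $x_1=0$ and $y=r\hat y$. The function $Y$ is harmonic near $0$, vanishes at $0$, and is not identically zero. Expand it in homogeneous harmonic polynomials as $Y=Y_l+Y_{l+1}+\cdots$, with $l\geq1$ and $Y_l\ne0$.

Since $rH=\Gamma_1+rE_1\to\Gamma_1$, every $\sigma\in\cK(\Gamma_1)$ is a limit of elements of $\cK(H(r\hat y))$. Hence $\la Y_l(\hat y),\sigma\ra\geq0$ on the unit sphere. This function has mean zero, so it vanishes. By Lemma \ref{alg}(a), $Y_l=\chi\,\Gamma_1$ for a non-zero harmonic polynomial $\chi$ of degree $l$.

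The pairing with $\cK(H(y))$ is unchanged if we replace $Y$ by
\[
Y-\chi\,rH=Y_{l+1}-r\chi\,E_1(0)+O(r^{l+2})\,.
\]
Taking the limit again gives
\[
\la Y_{l+1}(\hat y),\sigma\ra-\chi(\hat y)\la E_1(0),\sigma\ra\geq0\,.
\]
This too has mean zero, and so it vanishes. Spherical harmonics of different degrees are independent, so $\la E_1(0),\sigma\ra=0$ for all $\sigma\in\cK(\Gamma_1)$. Then $E_1(0)\in\R\Gamma_1$, contrary to the hypothesis.
\end{proof}

The hypothesis fails at every centre only for the Majumdar--Papapetrou solutions.

\begin{lemma}\label{mp}
If $H$ is as in Theorem \ref{main} and $E_A(x_A)\in\R\Gamma_A$ for every $A$, then each $\Gamma_A$ is a positive multiple of $h$.
\end{lemma}

\begin{proof}
Fix $z$ with ${\rm Im}\,z>0$. By Lemma \ref{alg}(b), the complex harmonic function $Z=\la e(z),H\ra$ has no zeros. Its phase $\phi$ is single-valued, because the complement of the centres is simply connected, and $\nabla\cdot(|Z|^2\nabla\phi)=0$.

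Near $x_A$, the hypothesis gives $Z=\la e(z),\Gamma_A\ra(r_A^{-1}+\mu_A)(1+O(r_A^2))$ with $\mu_A$ real. So $\phi$ is bounded there and $\nabla\phi=O(r_A)$. At infinity, $\phi-\phi_\infty=O(|x|^{-1})$ and $\nabla\phi=O(|x|^{-2})$. Multiply the equation by $\phi-\phi_\infty$ and integrate. All boundary terms vanish, so $\phi$ is constant.

It follows that the holomorphic function $\la e(z),\Gamma_A\ra/\la e(z),h\ra$ is real and positive on the tube domain. It is therefore constant, and the lemma follows because the $e(z)$ span.
\end{proof}

We can now complete the proof of Theorem \ref{main}. Suppose first that the hypothesis of Lemma \ref{span} holds at some centre, which we label $1$. Choose finitely many pairs $(y_j,\sigma_j^0)$ such that the vectors $v_j=v(y_j,\sigma^0_j)$ span $\R^{n-1}$ and satisfy $\sum a_jv_j=0$ with all $a_j>0$. This property is open, so the $y_j$ may be taken distinct.

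Add branes $s_j\sigma_j$ at the $y_j$, and replace the black holes by triangles at the fixed positions $x_A$. The first triangle is given the charge $\Gamma_1-\sum s_j\sigma_j$, by letting $g_1$ depend smoothly on that charge. To put the $j$-th light brane in equilibrium, choose a smooth map $\gamma_j$ from a neighbourhood of $H(y_j)$ to $\hat G$, with $\gamma_j(X)H(y_j)=X$ and $\gamma_j(H(y_j))=1$. Then impose
\[
\sigma_j=\gamma_j(X_j)\,\sigma_j^0\,,
\]
where $X_j$ is the value at $y_j$ of the new harmonic function without its $j$-th pole. This ensures that $\sigma_j\in\cK(X_j)$. At $s=0$ the right-hand side does not depend on the $\sigma_i$. So these equations, together with the first two equations of each triangle, determine the $\sigma_j$ and the side lengths as smooth functions of $(\lambda,s)$ near $(0,0)$.

There remain the summed equations of the triangles $2,\dots,n$. That of the first triangle follows from $\la\Gamma,h\ra=0$. They take the form
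\[
\sum_js_jv_j+O(|\lambda|+|s|^2)=0\,.
\]
Set $\lambda=\tau^2$ and $s=\tau a+s'$, with $s'$ in a fixed complement of the kernel of $s\mapsto\sum s_jv_j$. The implicit function theorem gives a solution $s'=O(\tau^2)$. Hence all the $s_j$ are positive for small $\tau>0$, and Lemma \ref{glue} shows that the solution is regular. Shrinking the ball $B$ and taking a diagonal sequence proves the theorem in this case.

In the remaining case, Lemma \ref{mp} gives $\Gamma_A=m_Ah$ with $m_A>0$. Choose a duality frame in which $h=(a,0,b\one,0)$ with $a,b>0$. Split the first black hole into two nearby ones, with charges $\frac13m_1(a,0,2b\one,0)$ and $\frac13m_1(2a,0,b\one,0)$. The new solution has $K=M=0$, $\omega_0=0$ and $I=V\det L>0$, so it is regular. Its charges are not all proportional to $h$, so the previous case applies to it. A second diagonal sequence, in which the two black holes merge, completes the proof. \qed

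\section{Applications to D=11 solitons}

Each brane of the previous section becomes an M-brane in its own duality frame. We shall now arrange that all of them are smooth in one D=11 frame. We restrict to the STU model, whose solutions lift to
\begin{align*}
ds^2_{(11)}={}&-Z^{-2}\big(dt+\mu(d\psi+\mathcal A)+\omega\big)^2+Z\big(V^{-1}(d\psi+\mathcal A)^2+V\,dx\cdot dx\big)\\
&+\sum_{i=1}^3\frac{Z}{Z_i}\,ds^2(T^2_i)\,.
\end{align*}
Here $(V,K,L,M)=H$, $\star d\mathcal A=dV$, $\psi$ has period $4\pi$, and
\[
Z_i=L_i+\frac{K^\#_i}{V}\,,\qquad Z^3=Z_1Z_2Z_3\,,\qquad\mu=M+\frac{(K,L)}{2V}+\frac{\det K}{V^2}\,.
\]
We call a brane of charge $\pm e(k)$ a \emph{nut}. It is a KK monopole of unit charge.

We shall use the following result \cite{bw,bgl,gw}. Suppose that all centres are nuts, that (\ref{eq}) holds, that $VZ_i>0$ and $I>0$, and that the $Z_i$ do not vanish at the centres. Then the D=11 solution is smooth and has no horizon; in particular it is smooth at the nuts and where $V=0$. A regular solution made of nuts meets these conditions, since the limit of $r_AI$ at a nut is $\pm Z^3$. Moreover $g^{tt}=-(I-|\omega|^2)/(VZ)$ is negative everywhere, including at the nuts, so the D=11 spacetime is stably causal.

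\begin{theorem}\label{smooth}
Let $H$ be a regular, non-degenerate solution of the STU model, with either type of asymptotics. Suppose that each centre is a nut or a black hole with $p_A=V(\Gamma_A)\in\mathbb Z$. Then there are regular solutions $H_\nu\to H$, with the same $h$, all of whose centres are nuts. The $A$-th black hole is replaced by $|p_A|+4$ nuts if $p_A\neq0$ and by six nuts if $p_A=0$, of total charge exactly $\Gamma_A$.
\end{theorem}

Call a brane a \emph{tube} if it has the form $T_k(0,\delta,0,0)$, where $\delta$ has exactly one non-zero entry. The proof has three steps. We choose triangles in which two vertices are tubes, replace each tube by two nuts, and check causality. The resolution of a tube into nuts is due to \cite{bw}, and scaling solutions that combine tubes and nuts appear in \cite{heid}.

\medskip\noindent{\it The choice of triangle.}
Identify the space of charges with $\R^2\otimes\R^2\otimes\R^2$ by $e(k)=(1,k_1)\otimes(1,k_2)\otimes(1,k_3)$. Branes are then the decomposable tensors, and $V$ is the product of the first entries of the three factors. A brane is a tube when exactly one of those entries vanishes.

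Let $n(\theta)=(\cos\theta,\sin\theta)={\rm Re}(e^{i\theta}\zeta)$, with $\zeta=(1,-i)$. For $\beta$ near $2\pi/3$ and $\theta_1+\theta_2+\theta_3=0$, define
\begin{gather*}
\sigma_k=m_k\;n(\theta_1+\beta_k)\otimes n(\theta_2+\beta_k)\otimes n(\theta_3+\beta_k)\,,\\
(\beta_k)=(\beta,-\beta,0)\,,\qquad(m_k)=\frac{(1,1,-2\cos\beta)}{\cos3\beta-\cos\beta}\,.
\end{gather*}
Since $\sum m_ke^{i\beta_k}=0$ and $\sum m_ke^{3i\beta_k}=2$, the sum of the $\sigma_k$ is $X_\circ=\frac12{\rm Re}\,\zeta^{\otimes3}$ for all $\theta$ and $\beta$. The branes (\ref{rho}) are the tensor cubes of the vectors $(0,-1)$, $(1,\frac12)$ and $(-1,\frac12)$, which sum to zero. At $\beta=2\pi/3$, the three vectors $n(\theta_i+\beta_k)$ in each factor also sum to zero, and they have the same orientation in every factor. So at $\beta=2\pi/3$ the $\sigma_k$ are, up to order, a $\hat G$-image of the $\rho_k$.

For $X$ near $\Gamma_A$, write $X=gX_\circ$ with $g\in\hat G$ depending smoothly on $X$. There are smooth $\alpha_i$ and $C\neq0$ such that
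\[
V\big(g\,n(\vartheta_1)\otimes n(\vartheta_2)\otimes n(\vartheta_3)\big)=C\prod_i\sin(\vartheta_i-\alpha_i)\,.
\]
Take $\theta_1=\alpha_1-\beta$ and $\theta_2=\alpha_2+\beta$, and put $\alpha=\sum\alpha_i$. The three sines for $g\sigma_1$, $g\sigma_2$ and $g\sigma_3$ then have the arguments
\[
(0,\,2\beta,\,\beta-\alpha)\,,\qquad(-2\beta,\,0,\,-\beta-\alpha)\,,\qquad(-\beta,\,\beta,\,-\alpha)\,.
\]
Choose $\beta$ close to $2\pi/3$ with $\sin(\beta\pm\alpha)\neq0$. Then $g\sigma_1$ and $g\sigma_2$ are tubes. The third brane carries all of $V(X)$, and it is also a tube if $V(X)=0$. This decomposition depends smoothly on $X$.

We solve (\ref{vert}) as before, with $\beta$ as an extra parameter. By Lemma \ref{glue}, we obtain a regular, non-degenerate solution $H'$ made of these triangles and the original nuts, as close to $H$ as we wish. It remains to approximate a fixed $H'$.

\medskip\noindent{\it The replacement by nuts.}
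Consider a tube of $H'$. After a translation and a permutation, its charge is $(0,\delta,0,0)$ with $\delta=(d,0,0)$. We may assume $d>0$, because the reflection $(K,M)\to(-K,-M)$ preserves $I$ and only reverses the pairing.

Let $(V^0,K^0,L^0,M^0)$ be the value at the tube of the rest of $H'$. Equation (\ref{eq}) gives $L^0_1=0$, and condition 1 gives $-2dM^0K^0_2K^0_3>0$. Positivity of $VL+K^\#$ near the tube gives $K_2^0,K_3^0\geq0$. Hence
\begin{equation}
K_2^0>0\,,\qquad K^0_3>0\,,\qquad M^0<0\,.\label{signs}
\end{equation}
Put $\delta_\epsilon=(d,\epsilon,\epsilon)$. We replace the tube by the nuts $\Gamma_\pm=\pm e(\pm\delta_\epsilon/2)$, placed at points $x_\pm$ that are a distance $R$ apart in a fixed direction. They satisfy
\[
\Gamma_++\Gamma_-=(0,\delta_\epsilon,0,\tfrac18d\epsilon^2)\,,\qquad\la\Gamma_+,\Gamma_-\ra=\tfrac12d\epsilon^2 .
\]
This changes the charge of the cluster from $X$ to $X+O(\epsilon)$, smoothly in $X$ and without changing $V$. We can therefore choose $X=X(\epsilon)$ so that the charge of the cluster is exactly $\Gamma_A$.

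With $E$ now the harmonic function without the pair, the equations of the two nuts are equivalent to
\begin{equation}
2R\la\Gamma_+,E(x_+)\ra+d\epsilon^2=0\,,\qquad\la\Gamma_+,E(x_+)\ra+\la\Gamma_-,E(x_-)\ra=0\,.\label{pair}
\end{equation}
At $\epsilon=R=0$, the coefficient of $R$ in the first is $2M^0\neq0$, and the second is the equation of the tube.

If $p_A\neq0$, the third vertex has charge $p_Ae(k)$ for some $k$. Let $\varphi(x)$ be the pairing of $e(k)$ with the rest of $H'$. The gradient $\mathbf b$ of $\varphi$ at the vertex is non-zero, because it is dominated by the two other vertices, which are not collinear with it. Replace this vertex by $|p_A|$ nuts ${\rm sgn}(p_A)\,e(k)$. Displace the $j$-th nut by $j\epsilon\,\mathbf t+a_j\mathbf b$, where $\mathbf t$ is a unit vector orthogonal to $\mathbf b$ and $\sum a_j=0$. These nuts are mutually local, so their equations are smooth. At $\epsilon=0$ the differences of these equations determine the $a_j$ with an invertible Jacobian, and their sum is the equation of the vertex.

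The Jacobian of the full system at $\epsilon=0$, with respect to the $R$'s, the $a_j$ and the positions, is block triangular. Its last block is the Jacobian of $H'$, which has maximal rank. The implicit function theorem thus gives solutions $H_\epsilon\to H'$. By (\ref{pair}), in each pair
\begin{equation}
R=\frac{d\epsilon^2}{2|M^0|}\big(1+o(1)\big)\,,\qquad L_1(E(x_+))=O(\epsilon)\,.\label{R}
\end{equation}

\medskip\noindent{\it Causality.}
We argue as in Lemma \ref{glue}. Cases (i)--(iii) of its proof exclude a sequence of points at which (\ref{causal}) fails, unless it tends to a tube; Lemma \ref{local} also covers the split vertex. So let $r=|x-x_+|\to0$ as $\epsilon\to0$. Near the pair,
\[
H_\epsilon=E+\big(u,\ v\delta_\epsilon,\ -\tfrac14u\,\delta_\epsilon^\#,\ \tfrac18v\,d\epsilon^2\big)\,,
\]
where $u=r_+^{-1}-r_-^{-1}$ and $v=\frac12(r_+^{-1}+r_-^{-1})$.

Suppose first that $r/R\to\infty$. Then $u=O(R/r^2)$ and $rv\to1$. Put $w=1+\epsilon/r$, and write $\asymp$ for equality up to bounded positive factors. By (\ref{signs}) and (\ref{R}), the components of $H_\epsilon$ satisfy
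\begin{gather*}
K_1\asymp1/r\,,\qquad K_2,K_3\asymp w\,,\qquad-M\asymp1\,,\qquad V=O(1+R/r^2)\,,\\
L_1=O(r+\epsilon+R^2/r^2)\,,\qquad L_2,L_3=O(1+\epsilon R/r^2)\,.
\end{gather*}
Also $|\omega|=O(1+R/r^2)$ by (\ref{omb}). Let $T=-2MK_1K_2K_3$. Since $R\asymp\epsilon^2$,
\[
\sqrt T\asymp w\,r^{-1/2}\asymp r^{-1/2}+R^{1/2}r^{-3/2}.
\]
Thus $1$, $w$ and $R/r^2$ are all $o(\sqrt T)$, and so is $w\epsilon R/r^2\asymp\sqrt T\,(R/r)^{3/2}$. It follows that $|\omega|$ and the four products $\Pi_0=MV$ and $\Pi_i=K_iL_i$ are $o(\sqrt T)$. By (\ref{inv}),
\[
I=T-\frac{2\Pi_0\Pi_1\Pi_2\Pi_3}{T}+\sum_{1\le i<j\le3}\Pi_i\Pi_j-\Big(\Pi_0+\frac12\sum_{i=1}^3\Pi_i\Big)^2=T\,\big(1+o(1)\big)\,.
\]
So (\ref{causal}) holds.

Suppose next that $y=(x-x_+)/R$ converges. Let $N=d\epsilon^2$, and define the linear map
\[
\Lambda(V,K_i,L_i,M)=\big(V,\ K_i/\delta_{\epsilon,i},\ \delta_{\epsilon,i}L_i/N,\ M/N\big)\,.
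\]
It multiplies the pairing by $1/N$ and $I$ by $1/N^2$, and it sends $\Gamma_+$ and $\Gamma_-$ to $\rho_2$ and $\rho_3$. By (\ref{R}), $R\Lambda E\to\rho_1$ in $C^1$ as a function of $y$. Therefore
\[
R\Lambda H_\epsilon\to\rho_1+\frac{\rho_2}{r_+}+\frac{\rho_3}{r_-}\,,\qquad\frac{R^2}{N}\,\omega\to\frac12\,\omega_{+-}\,,
\]
where $r_\pm$ are now the distances in $y$ to two points at unit separation. Put $\xi=r_++r_-\geq1$ and $\eta=r_+-r_-\in[-1,1]$. For the limiting solution, (\ref{heron}) and (\ref{om}) give
\[
4r_+^2r_-^2\,I=2(\xi-1)+(1-\eta^2)\,,\qquad4r_+^2r_-^2\,|\omega|^2=\frac{\xi-1}{\xi+1}\,(1-\eta^2)\,.
\]
Hence $|\omega|^2<I$ away from the two nuts. The first expression is at least $\xi-|\eta|=2\min(r_+,r_-)$, so Lemma \ref{local} applies at the nuts.

This shows that $H_\epsilon$ is regular for small $\epsilon$. A diagonal sequence completes the proof of Theorem \ref{smooth}. \qed

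\medskip
Non-degeneracy is automatic for one centre. It is also automatic for two centres with non-zero pairing, which is the case of the supersymmetric black ring \cite{ring}. The BMPV black hole \cite{bmpv} has
\[
H=(0,0,\one,0)+\frac{(1,0,Q,\mathsf j)}{r}\,,\qquad Q_i>0\,,\qquad\mathsf j^2<Q_1Q_2Q_3\,.
\]
Here $\omega_0=0$ and $I=r^{-1}\prod_i(1+Q_i/r)-\mathsf j^2/r^4>0$, so the solution is regular. Theorem \ref{smooth} then gives the following. \emph{Every BMPV black hole, including the static one, is a limit of smooth, horizonless, stably causal solutions with five nuts, of monopole charges $(1,1,1,-1,-1)$.} These solitons have exactly the mass, the three electric charges and the angular momentum along $\partial_\psi$ of the black hole. Their other angular momentum tends to zero, by (\ref{neck}).

\section{Summary}

We have shown that the BPS black hole composites of D=4 N=8 supergravity that admit a stationary time function are all limits of causal superpositions of U-dual images of M-branes. The limit can be taken at fixed moduli, mass and charges. One rule beyond those of \cite{pap} is needed, the superposition of three mutually non-local branes on a triangle. For non-degenerate STU solutions with integral monopole charges, the branes can all be made unit KK monopoles, and the black holes then lie in the closure of the smooth, stably causal D=11 solitons.

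These results establish the universality conjecture for D=4 black holes, and for the non-degenerate D=5 black holes and rings of the STU model with a Gibbons--Hawking base. They do not address solutions with extended sources, or gauged and massive supergravities. The convergence holds on compact sets outside the horizons. We have not imposed flux quantisation, which is known to restrict multi-centre solutions at generic moduli \cite{lust}, and we make no claim about the counting of states.

\end{document}
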